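\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title{Finite and infinite binding of repulsive bosons\\ by a potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons in $\R^3$ which move in a fixed short range well and
repel each other by a potential of finite range, hard spheres included. We
prove that a well with a bound state binds every number of bosons when the
scattering length is small. A well with an attractive power tail does so for
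any given repulsion, once it is deep enough. On the other hand, a compactly
supported well with a bound state binds exactly one boson when the repulsion
is strong and wide. Thus the transition between infinite and finite binding,
whose possibility was raised by Chen, Prokof'ev and Svistunov, takes place for
every such well.
\end{abstract}

\section{Introduction, Theorems}

We study the Hamiltonians
\begin{equation}\label{H}
H_N=\sum_{j=1}^N\bigl(-\Delta_j+V(x_j)\bigr)+\sum_{i<j}w(x_i-x_j),
\qquad x_j\in\R^3,
\end{equation}
of $N$ bosons. The well $V$ is a bounded real function which tends to zero at
infinity, and $w\geq0$ is a pair potential. Neither depends on $N$. Let $E_N$
be the bottom of the spectrum of $H_N$, let $E_0=0$, and let
\[
S_N=E_{N-1}-E_N\geq0
\]
be the separation energy. We ask for which $N$ it is positive.

\begin{definition}
We say that $V$ binds $N$ bosons if $S_N>0$. The supremum of such $N$ is
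denoted by $N_c$.
\end{definition}

If $V$ binds $N$ bosons, then $E_N$ is an isolated eigenvalue of $H_N$. The
question is classical for Coulomb forces, where Ruskai \cite{Ru} and Sigal
\cite{Si} proved that $N_c$ is finite. The following bound is due to Lieb
\cite{Li}.

\begin{theorem}
If $V(x)=-Z/|x|$ with $Z>0$ and $w(x)=1/|x|$, then $N_c<2Z+1$.
\end{theorem}

Short range forces are expected to behave differently. Straley and Kolomeisky
\cite{SK} argued that the binding of weakly interacting bosons is strongly
enhanced in a nearly resonant well. Chen, Prokof'ev and Svistunov \cite{CPS}
predicted that in two and three dimensions a short range well can have
$N_c=\infty$, even for hard cores, and called this {\it trapping collapse}.
Their evidence consists of mean field theory and path integral simulations.
They also raised the possibility of a transition from $N_c=\infty$ to
$N_c<\infty$ as the repulsion is increased.

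The mean field argument in $\R^3$ is simple. A positive decaying solution of
$\Delta\phi=g\phi^3$ behaves at infinity like $|x|^{-1}(\log|x|)^{-1/2}$ and
is not square integrable. The derivations of mean field theory, e.g.
\cite{LSY,LNR}, do not turn this into a proof. They let $N\to\infty$ with $gN$
fixed and determine $E_N$ up to $o(N)$. Here $g$ is fixed, and we have to
detect an energy difference of order at most $N^{-2}$. We know of no published
proof of trapping collapse or of the transition.

We now state our results. They concern the following pair potentials.

\begin{definition}
Let $0<\eta\leq1$. We say that $w$ belongs to $W(\eta)$, with range $b>0$ and
strength $g>0$, in either of the following cases:
\begin{enumerate}
\item[{\rm (H)}] $w=\infty$ for $|x|<b$, $w=0$ for $|x|\geq b$, and $g=b$.
\item[{\rm (S)}] $w$ is even, $g\leq b/\eta$, and
$\eta gb^{-3}1_{\{|x|<\eta b\}}\leq w\leq gb^{-3}1_{\{|x|\leq b\}}$.
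\end{enumerate}
\end{definition}

Every bounded, even, compactly supported $w\geq0$ which is bounded away from
zero near the origin satisfies (S) for some $\eta$. The strength $g$ is a
length, comparable to the scattering length. The letters $C$ and $c$ stand for
positive constants which may change from line to line.

\begin{theorem}\label{weak}
Suppose that $V$ satisfies the following conditions:
\begin{enumerate}
\item[{\rm (1)}] $(1+|x|^2)V$ is bounded and
$\limsup_{|x|\to\infty}|x|^2V(x)<3/4$.
\item[{\rm (2)}] $-\Delta+V$ has a negative eigenvalue.
\end{enumerate}
Fix $\eta$ and $b_0>0$, and let $w\in W(\eta)$ have range $b\leq b_0$. Then:
\begin{enumerate}
\item[{\rm (a)}] There is $g_0=g_0(V,\eta,b_0)>0$ such that, if $g\leq g_0$,
then $V$ binds $N$ bosons for every $N\geq1$.
\item[{\rm (b)}] Suppose that $\limsup|x|^2V(x)\leq0$ and let $\ep>0$. There
are $g_0,c,C>0$, depending only on $V,\eta,b_0,\ep$, such that for $g\leq g_0$
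\[
c(1+gN)^{-2-\ep}\leq S_N\leq C(1+gN)^{-2},\qquad N\geq1.
\]
\end{enumerate}
\end{theorem}

No symmetry or sign of $V$ is required, and its bound states may be deep and
numerous. The number $3/4$ is the value of $\beta$ beyond which the decaying
radial solution of $\Delta\phi=\beta|x|^{-2}\phi$ is square integrable at
infinity. In the next theorem the interaction is not small.

\begin{theorem}\label{deep}
Let $w\in W(\eta)$ be arbitrary. Suppose that $V$ is bounded and that, for
some $s>2$ and $c_1,c_2>0$,
\[
-c_2|x|^{-s}\leq V(x)\leq-c_1|x|^{-s}\quad\mbox{for large }|x|.
\]
Then there is $\lambda_0$ such that, for $\lambda\geq\lambda_0$, the well
$\lambda V$ binds $N$ bosons for every $N\geq1$.
\end{theorem}

The case $s=4$ is the polarization potential of an ion. The proof uses no
information on the particles near the center of the well, which may be as
dense as the repulsion permits. The third theorem goes in the opposite
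direction.

\begin{theorem}\label{one}
Let $V$ be bounded and compactly supported, and let $E_1<0$. There is
$b_1=b_1(V)$ with the following property. If $w\in W(\eta)$ for some $\eta$
and $w(x)\geq2\|V\|_\infty$ for $|x|\leq b_1$, then $E_N=E_1$ for all
$N\geq1$.
\end{theorem}

Theorems \ref{weak} and \ref{one} together show that the transition exists.

\begin{corollary}
Let $V$ be as in Theorem \ref{one}.
\begin{enumerate}
\item[{\rm (a)}] For hard spheres of diameter $b$, we have $N_c=\infty$ if $b$
is small and $N_c=1$ if $b$ is large.
\item[{\rm (b)}] For $w=U1_{\{|x|\leq b\}}$ with fixed $b\geq b_1$, we have
$N_c=\infty$ if $U>0$ is small and $N_c=1$ if $U\geq2\|V\|_\infty$.
\end{enumerate}
\end{corollary}

We do not prove that there is only one transition point, and we do not treat
the two dimensional problem.

The paper is organized as follows. Section 2 recalls facts on ground states
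and a local exclusion estimate. In Section 3 we bound the number of particles
in a spherical shell from above. In Section 4 we show that, if $S_{N+1}$ is
small, a particle can be removed from a well populated shell at almost no
cost. In Section 5 we put this particle back into a much wider orbital, and
deduce from the positivity of the ground state that larger shells contain
still more particles. This cannot go on forever, since there are only $N$
particles, and Theorems \ref{weak} and \ref{deep} follow in Section 6. Theorem
\ref{one} is proved in Section 7.

\section{Preliminaries}

\subsection{Ground states}

Let $\Omega_N=\R^{3N}$ in case (S), and
$\Omega_N=\{|x_i-x_j|>b\mbox{ for all }i\neq j\}$ in case (H). The operator
\eqref{H} is defined by its quadratic form $q_N$ on $\Q_N=H^1_0(\Omega_N)$,
with the convention $\infty\cdot0=0$. All functions are real. By dilating
configurations one sees that $\Omega_N$ is connected, and that $\Q_N$ consists
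of the functions in $H^1(\R^{3N})$ which vanish a.e. outside $\Omega_N$.

Replacing $\psi$ by the square root of the symmetrization of $\psi^2$ does not
increase $q_N$. Hence $E_N$ is also the infimum of $q_N$ over all unit vectors
of $\Q_N$, and we impose no symmetry on trial functions. Placing one particle
far away gives $E_N\leq E_{N-1}$. For Lipschitz functions $J_a$ with
$\sum J_a^2=1$ we have the IMS formula (cf. \cite{CFKS})
\begin{equation}\label{ims}
\sum_aq_N(J_a\psi)=q_N(\psi)+\int\sum_a|\nabla J_a|^2\psi^2 .
\end{equation}
Take $J_0$ of compact support and $J_i$, $1\leq i\leq N$, supported in
$|x_i|\geq R$, with gradients $O(1/R)$. Since $w\geq0$, we have
$q_N(J_i\psi)\geq(E_{N-1}-o(1))\|J_i\psi\|^2$ as $R\to\infty$. So the
essential spectrum of $H_N$ lies in $[E_{N-1},\infty)$.

Suppose now that $S_N>0$. Then there is a symmetric normalized ground state
$\Phi\geq0$. It is $C^1$ and strictly positive in $\Omega_N$, by elliptic
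regularity and Harnack's inequality. For $\psi\in\Q_n$ we write
\[
k(\psi)=q_n(\psi)-E_N\|\psi\|^2,
\]
with the same $E_N$ for all $n$, and we put $\kappa^2=S_{N+1}$. Then
\begin{equation}\label{kpos}
k\geq0\ \mbox{ on }\Q_{N-1}\mbox{ and on }\Q_N,\qquad
k(\psi)\geq-\kappa^2\|\psi\|^2\ \mbox{ on }\Q_{N+1},
\end{equation}
and the associated bilinear form satisfies
\begin{equation}\label{EL}
k(\Theta,\Phi)=0,\qquad\Theta\in\Q_N .
\end{equation}
The choice $\Theta=J^2\Phi$ gives $k(J\Phi)=\int|\nabla J|^2\Phi^2$ for bounded
Lipschitz $J$. We also have Picone's inequality
\begin{equation}\label{picone}
\int_{\Omega_N}|\nabla\theta-\theta\nabla\log\Phi|^2\leq k(\theta),
\qquad\theta\in\Q_N .
\end{equation}
Indeed, $\Theta=\theta^2/\Phi$ gives equality for
$\theta\in C_0^\infty(\Omega_N)$, and the general case follows from Fatou's
lemma.

\subsection{Local exclusion}

Let ${\mathcal E}(n,\ell)$ be the lowest energy of $n$ particles in a cube of
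side $\ell$, with Neumann conditions, pair potential $w$ and no external
potential. The next lemma is a rough form of the bounds of Dyson \cite{Dy} and
Lieb and Yngvason \cite{LY}; see also \cite{LPS}. We include a proof, by the
cell method of \cite{LY}, because we need it at all densities.

\begin{lemma}\label{excl}
For $w\in W(\eta)$ we have
${\mathcal E}(n,\ell)\geq cg(\ell+b)^{-3}n(n-1)$, where $c$ depends only on
$\eta$.
\end{lemma}

\begin{proof}
In both cases $w\geq\eta gb^{-3}$ for $|x|<\eta b$, and $g\leq b/\eta$. Hence
\begin{equation}\label{small}
{\mathcal E}(n,\ell)\geq cgb^{-3}n(n-1),\qquad\ell\leq\eta b/2 .
\end{equation}
Let $Q$ be a cube of side $\ell\geq\eta b/4$, let $y\in Q$, and let
$B=\{x\in Q\colon|x-y|<\eta b\}$. Then $|B|\geq cb^3$. By the
Sobolev--Poincar\'e inequality, the mean $\bar\psi$ of $\psi\in H^1(Q)$
satisfies
\[
\bar\psi^2\leq\frac2{|B|}\int_B\psi^2
+\frac{2}{|B|^{1/3}}\|\psi-\bar\psi\|_{L^6(Q)}^2
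\leq\frac Cg\int_Q\bigl(|\nabla\psi|^2+w(x-y)\psi^2\bigr)dx .
\]
Since $\int_Q\psi^2\leq\ell^3\bar\psi^2+\ell^2\int_Q|\nabla\psi|^2$ and
$g\leq C\ell$, we obtain ${\mathcal E}(2,\ell)\geq cg\ell^{-3}$. Grouping the
particles into disjoint pairs gives
\begin{equation}\label{large}
{\mathcal E}(n,\ell)\geq cg\ell^{-3}(n-1),\qquad\ell\geq\eta b/4 .
\end{equation}

It remains to treat $n\geq2$ and $\ell>\eta b/2$. Let $p$ be the smaller of
$\lceil2\ell/(\eta b)\rceil$ and $\lfloor(n/2)^{1/3}\rfloor$. Divide the cube
into $p^3$ equal cells with Neumann conditions, and let $n_a$ be their
occupation numbers. If $p$ is the first number, use \eqref{small} in each cell
and $\sum n_a(n_a-1)\geq n^2/(2p^3)$. If it is the second, use \eqref{large},
$\sum(n_a-1)\geq n/2$ and $p^3\geq n/16$. In either case the energy is at
least $cgn^2\ell^{-3}$.
\end{proof}

\section{Density bounds}

In Sections 3 to 5 we assume that $w\in W(\eta)$ has range $b\leq1$, that
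$S_N>0$, and that $V$ is bounded and satisfies
\begin{equation}\label{AV}
|V(x)|\leq\Lambda|x|^{-2}\ \mbox{ for }|x|\geq1,\qquad
V(x)\leq\beta|x|^{-2}\ \mbox{ for }|x|\geq\Lambda,
\end{equation}
where $\Lambda\geq1$ and $0\leq\beta<3/4$. {\it Constants may depend on
$\Lambda,\beta,\eta$, but not otherwise on $V$ or $w$, and not on $N$.}

Let $\la\cdot\ra$ be the expectation with respect to $\Phi^2$ and let $\rho$
be the one particle density. For $D\subset\R^3$ let $n(D)$ be the number of
particles in $D$, so that $\rho(D)=\int_D\rho=\la n(D)\ra$, and let
\[
e(D)=N\int_{x_1\in D}\Bigl(|\nabla_1\Phi|^2+\sum_{j\geq2}w(x_1-x_j)\Phi^2\Bigr).
\]
We write $A(s,t)=\{s\leq|x|\leq t\}$ and
\[
A_r=A(r,2r),\qquad\tilde A_r=A(r/2,4r),\qquad m(r)=\rho(A_r).
\]

We start from the multiplier argument of \cite{Li}. Let $\zeta=\zeta(x_1)$ be
bounded and Lipschitz. In the identity
$k(\zeta\Phi)=\int|\nabla\zeta|^2\Phi^2$, bound the energy of the particles
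$2,\dots,N$ from below by $E_{N-1}$. This gives
\begin{multline}\label{cacc}
N\int\Bigl(|\nabla_1(\zeta\Phi)|^2+\sum_{j\geq2}w(x_1-x_j)\zeta^2\Phi^2\Bigr)
+S_N\int\zeta^2\rho\\
\leq\int\bigl(|\nabla\zeta|^2-V\zeta^2\bigr)\rho .
\end{multline}
The last bound of the following lemma is a many body analogue of the estimate
of Keller \cite{Ke} and Osserman \cite{Os}.

\begin{lemma}\label{dens}
For $r\geq2$ we have
\[
e(A_r)\leq\frac C{r^2}\rho(\tilde A_r),\qquad
\la n(A_r)^2\ra\leq\frac{Cr}g\rho(\tilde A_r),\qquad
m(r)\leq\frac{Cr}g .
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of cubes $Q$ whose concentric dilate $4Q$ lies
in $\tilde A_r$, and let $Q\in\mathcal F$ have side $\ell$. Use \eqref{cacc}
with $\zeta=1$ on $Q$ and $\zeta=0$ outside $2Q$. We get
$e(Q)\leq C\ell^{-2}\rho(2Q)$. Decompose the configuration space according to
which particles lie in $Q$, and apply Lemma \ref{excl}. As $\ell+b\leq Cr$,
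we get $e(Q)\geq cgr^{-3}\la n(Q)^2-n(Q)\ra$. Since $g\leq Cr$, it follows
that
\begin{equation}\label{second}
\rho(Q)^2\leq\la n(Q)^2\ra\leq\frac{Cr^3}{g\ell^2}\rho(2Q).
\end{equation}
The first two bounds follow by covering $A_r$ with a bounded number of cubes
of $\mathcal F$ of side $r/10$.

Let $m_*=\sup_{Q\in\mathcal F}(\ell/r)^2\rho(Q)$, which is finite. For
$Q\in\mathcal F$, the cube $2Q$ is the union of $64$ cubes of side $\ell/2$,
and all of them belong to $\mathcal F$. Thus $\rho(2Q)\leq C(r/\ell)^2m_*$,
and \eqref{second} yields $m_*^2\leq C(r/g)m_*$. This proves the third bound.
\end{proof}

\section{Addition and removal of a particle}

For hard spheres we need a Jastrow factor. In case (H) let $f(x)=0$ for
$|x|\leq b$, $f(x)=\sin\frac\pi2(|x|/b-1)$ for $b\leq|x|\leq2b$, and $f(x)=1$
for $|x|\geq2b$. In case (S) let $f\equiv1$. For a configuration $X=(x_j)$ put
\[
F(x,X)=\prod_jf(x-x_j).
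\]
In case (H), a ball of radius $4b$ contains at most $C$ points of an
admissible configuration. We call this the packing bound.

\begin{lemma}\label{add}
Let $v$ be Lipschitz with compact support, and let $\xi$ belong to $\Q_{N-1}$
or $\Q_N$. Then $\theta(x,X)=v(x)F(x,X)\xi(X)$ satisfies
\[
k(\theta)\leq\|v\|^2k(\xi)+\|\xi\|^2\int(|\nabla v|^2+Vv^2)
+Cg\int\sum_jv^*(x_j)\,\xi^2,
\]
where $v^*(y)$ is the essential supremum of $v^2+b^2|\nabla v|^2+b^2|V|v^2$ on
the ball $|x-y|\leq2b$.
\end{lemma}

\begin{proof}
The function $\theta$ lies in the form domain, and
\begin{multline*}
k(\theta)=\int v(x)^2\,k(F(x,\cdot)\xi)\,dx\\
+\iint\Bigl(|\nabla_x(vF)|^2+\Bigl(V(x)+\sum_jw(x-x_j)\Bigr)v^2F^2\Bigr)\xi^2 .
\end{multline*}
In case (S) the lemma follows from $\int w\leq Cg$.

In case (H) the term with $w$ vanishes. From $|\nabla f|^2\leq Cb^{-2}(1-f^2)$
we get $|\nabla_XF|^2\leq Cb^{-2}(1-F^2)$. Hence \eqref{ims} applies to the
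pair $F$, $(1-F^2)^{1/2}$, and \eqref{kpos} gives
\[
k(F(x,\cdot)\xi)\leq k(\xi)+Cb^{-2}\int1_{\{F<1\}}\xi^2\,dX .
\]
By the packing bound $|\nabla_xF|\leq C/b$, and therefore
\[
|\nabla_x(vF)|^2+Vv^2F^2\leq|\nabla v|^2+Vv^2
+C1_{\{F<1\}}\bigl(b^{-2}v^2+|\nabla v|^2+|V|v^2\bigr).
\]
The set $\{x\colon F<1\}$ is covered by the balls $|x-x_j|\leq2b$. Integrating
over them and using $g=b$, we obtain the lemma.
\end{proof}

Let $r\geq16$ and $D=A(3r/4,3r)$. The $4b$-neighborhood of $D$ lies in
$\tilde A_r$. Fix a Lipschitz function $u$ supported in $D$ with
$0\leq u\leq r^{-3/2}$, $u=r^{-3/2}$ on $A_r$ and $|\nabla u|\leq4r^{-5/2}$.
We remove a particle from the orbital $u$:
\begin{equation}\label{xi0}
\xi_0(X)=\sqrt N\int u(x)F(x,X)\Phi(x,X)\,dx\in\Q_{N-1}.
\end{equation}
The norm of $\xi_0$ may be large. The next lemma says that, if $\kappa=0$, its
energy is nevertheless that of a single particle. The proof is a double
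commutator computation, of the kind used in infrared bounds and sum rules
\cite{KLS,PS}.

\begin{lemma}\label{remove}
We have $k(\xi_0)\leq Cr^{-2}+\kappa^2(C+\|\xi_0\|^2)$.
\end{lemma}

\begin{proof}
Let $\theta=uF\Phi\in\Q_{N+1}$. Lemmas \ref{add} and \ref{dens} give
\[
k(\theta)\leq Cr^{-2}+Cgr^{-3}\rho(\tilde A_r)\leq Cr^{-2}.
\]
Let $\theta_i$ be the same function with the $i$-th particle in the role of
$x$, and let $\Psi=(N+1)^{-1/2}\sum_i\theta_i$. Denote the variables by
$(x,y,X)$, where $X$ has $N-1$ points, and abbreviate
\[
\Phi_x=\Phi(x,X),\quad p_x=u(x)F(x,X),\quad h=f(x-y),\quad
\delta=\tfrac12(1-h^2),
\]
and likewise $\Phi_y$, $p_y$. Then $\theta_1=hp_x\Phi_y$ and
$\theta_2=hp_y\Phi_x$. All factors are nonnegative and $h\leq1$, so
\[
\|\Psi\|^2=\|\theta\|^2+N(\theta_1,\theta_2)\leq C+\|\xi_0\|^2 .
\]
Moreover $k(\theta)+Nk(\theta_1,\theta_2)=k(\Psi)\geq-\kappa^2\|\Psi\|^2$. It
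is therefore enough to prove
\begin{equation}\label{goal}
Nk(\theta_1,\theta_2)+k(\xi_0)\leq Cr^{-2}.
\end{equation}

If $P(X)$ is the potential energy of the configuration $X$, then
\[
k(\xi_0)=N\iiint\Bigl(\nabla_X(p_x\Phi_x)\cdot\nabla_X(p_y\Phi_y)
+(P(X)-E_N)p_xp_y\Phi_x\Phi_y\Bigr).
\]
The function $\Theta(x,X)=\int(1-\delta)p_xp_y\Phi_y\,dy$ belongs to $\Q_N$.
From the left side of \eqref{goal} we subtract $Nk(\Theta,\Phi)$ and the same
expression with $x$ and $y$ interchanged. Both vanish by \eqref{EL}. Since
$2(1-\delta)=1+h^2$, the terms containing $P(X)-E_N$ or
$\nabla_X\Phi_x\cdot\nabla_X\Phi_y$ cancel. What remains is
$N\iiint\mathcal R$, where
\begin{align*}
\mathcal R={}&p_xp_y\Phi_x\Phi_y\bigl(h^2w(x-y)-\delta V(x)-\delta V(y)\bigr)
+(1+h^2)\Phi_x\Phi_y\nabla_Xp_x\cdot\nabla_Xp_y\\
&+\delta\,(p_y\nabla_Xp_x-p_x\nabla_Xp_y)\cdot
(\Phi_x\nabla_X\Phi_y-\Phi_y\nabla_X\Phi_x)\\
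&+p_y\Phi_y\bigl(\Phi_x\nabla_x(hp_x)\cdot\nabla_xh
-\delta\,\nabla_xp_x\cdot\nabla_x\Phi_x\bigr)\\
&+p_x\Phi_x\bigl(\Phi_y\nabla_y(hp_y)\cdot\nabla_yh
-\delta\,\nabla_yp_y\cdot\nabla_y\Phi_y\bigr).
\end{align*}

In case (S) this is just $u(x)u(y)w(x-y)\Phi_x\Phi_y$. Using
$2\Phi_x\Phi_y\leq\Phi_x^2+\Phi_y^2$, we get
$N\iiint\mathcal R\leq Cgr^{-3}\rho(\tilde A_r)\leq Cr^{-2}$.

In case (H) we have $h^2w=0$, and $\mathcal R$ vanishes unless $x,y\in D$ and
$|x-y|\leq4b$. The gradients of $p_x$ and $p_y$ are bounded by
$Cb^{-1}r^{-3/2}$, and $|V|\leq Cb^{-2}$ on $D$. A derivative of $\Phi$ with
respect to $x_j$ occurs only if $x_j$ is within $4b$ of both $x$ and $y$.
Hence $|\mathcal R|\leq Cr^{-3}(T_x+T_y)$, where
\[
T_x=b^{-2}\Phi_x^2+|\nabla_x\Phi_x|^2+\sum_{|x_j-x|\leq4b}|\nabla_j\Phi_x|^2 .
\]
We integrate $T_x$ first over $y$ and $T_y$ first over $x$. By the symmetry of
$\Phi$, the packing bound and Lemma \ref{dens},
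\[
N\iiint|\mathcal R|\leq Cr^{-3}\bigl(b\rho(\tilde A_r)+b^3e(\tilde A_r)\bigr)
\leq Cr^{-3}\Bigl(\frac{br}g+\frac{b^3}{rg}\Bigr).
\]
Since $g=b\leq r$, this proves \eqref{goal}.
\end{proof}

\section{Growth of the outer shells}

Fix $\alpha$ such that
\begin{equation}\label{alpha}
0<\alpha<2-\sqrt{1+4\beta}.
\end{equation}
This is possible because $\beta<3/4$, and it implies $\alpha<1$. The following
proposition is the main step. In its proof we use \eqref{picone} as Moser
\cite{Mo} uses the estimate for the logarithm of a positive solution.

\begin{proposition}\label{growth}
For every $K\geq1$ there is $M=M(\Lambda,\beta,\eta,\alpha,K)$ with the
following property. If $r\geq16$ and
\begin{equation}\label{slow}
m(r)\geq M,\qquad m(2^jr)\leq K2^{\alpha j}m(r)\ \mbox{ for all integers }
j\geq-3,
\end{equation}
then $\kappa^2r^2>1/M$.
\end{proposition}

\begin{proof}
Assume \eqref{slow} and $\kappa^2r^2\leq1/M$, and write $m=m(r)$. Let $T\geq4$
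be a power of $2$ and let $\tau=\log T$. We shall first take $T$ large and
then $M\geq T^2$ large. The constants below may depend on $\alpha$ and $K$,
but not on $T$ or $M$. By \eqref{slow} and Lemma \ref{dens},
\begin{equation}\label{basic}
\rho(\tilde A_r)\leq Cm,\qquad g/r\leq C/m\leq C/M .
\end{equation}
For a configuration $X$ of $N-1$ points let $G_X=\R^3$ in case (S), and
$G_X=\{x\colon|x-x_j|>2b\mbox{ for all }j\}$ in case (H). Thus $F(x,X)=1$ for
$x\in G_X$.

\medskip
\noindent{\it Step 1. Removal of crowded configurations.}
Let $\zeta$ be the piecewise linear function which is $0$ on $[0,1/8]$ and $1$
on $[1/4,\infty)$. For any configuration put
\[
Y=g\sum_j\omega(x_j),\qquad\omega(x)=|x|^{-1}\zeta(|x|/r)^2 .
\]
Since $\alpha<1$, \eqref{slow} gives $\la Y\ra\leq Cgm/r$. By Lemma \ref{dens}
and the inequalities of Schwarz and Markov,
\[
\la n(A_r)1_{\{Y>L\}}\ra\leq
\Bigl(\frac{Crm}g\Bigr)^{1/2}\Bigl(\frac{Cgm}{rL}\Bigr)^{1/2}\leq\frac m2
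\]
for a constant $L\geq1$, which we now fix. Deleting a particle does not
increase $Y$. Hence
\begin{equation}\label{half}
N\int_{Y(X)\leq L}\int_{A_r}\Phi(x,X)^2\,dx\,dX\geq\frac m2 .
\end{equation}

Let $\chi(X)$ equal $1$ for $Y\leq L$, $\cos\frac\pi2(Y/L-1)$ for
$L\leq Y\leq2L$, and $0$ for $Y\geq2L$. Put $\xi=\chi\xi_0$, with $\xi_0$ from
\eqref{xi0}. We have $|\nabla\omega|^2\leq Cr^{-3}\omega$, and so
$|\nabla Y|^2\leq Cgr^{-3}Y$. Also $\|\xi_0\|^2\leq Cm$ by the Schwarz
inequality. Then \eqref{ims}, \eqref{kpos}, Lemma \ref{remove} and
\eqref{basic} give
\begin{equation}\label{kxi}
k(\xi)\leq k(\xi_0)+Cgr^{-3}m\leq C(r^{-2}+\kappa^2m)\leq\frac{Cm}{Mr^2}.
\end{equation}

\medskip
\noindent{\it Step 2. The norm of $\xi$.}
We claim that, for large $M$,
\begin{equation}\label{norm}
\|\xi\|^2\geq cm .
\end{equation}
If $Y(X)\leq2L$, then $X$ has at most $Cr/g$ points in $\tilde A_r$. In case
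(H) this implies $|A_r\setminus G_X|\leq Cb^2r\leq CM^{-2}r^3$, and in case
(S) the set is empty. By compactness and scaling, for every $\ep>0$,
\[
\int_{A_r}\psi^2\leq\ep r^2\int_{A_r}|\nabla\psi|^2
+C_\ep r^{-3}\Bigl(\int_{A_r}|\psi|\Bigr)^2,\qquad\psi\in H^1(A_r).
\]
Apply this to $\Phi(\cdot,X)\geq0$ in \eqref{half}. Split the last integral
into the parts over $A_r\cap G_X$ and $A_r\setminus G_X$. The first part is at
most $N^{-1/2}r^{3/2}\xi(X)$, and for the second we use the Schwarz
inequality. Since $r^2e(A_r)\leq Cm$, we obtain
\[
\tfrac12m\leq C\ep m+C_\ep\bigl(2\|\xi\|^2+CM^{-2}m\bigr).
\]
Taking $\ep$ small and then $M$ large proves \eqref{norm}.

\medskip
\noindent{\it Step 3. The logarithmic estimate.}
Choose a Lipschitz function $v$ which equals $|x|^{-1/2}$ on $A(r/2,2Tr)$, is
supported in $A(3r/8,4Tr)$, and satisfies $v^2+|x|^2|\nabla v|^2\leq C/|x|$.
By \eqref{AV},
\[
\int(|\nabla v|^2+Vv^2)\leq4\pi(\tfrac14+\beta)\tau+C,\qquad
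\|v\|^2\leq CT^2r^2,\qquad v^*\leq C\omega .
\]
Let $\theta=vF\xi\in\Q_N$. Since $Y\leq2L$ on the support of $\xi$ and
$M\geq T^2$, Lemma \ref{add}, \eqref{kxi} and \eqref{norm} give
\[
k(\theta)\leq\bigl(4\pi(\tfrac14+\beta)\tau+C\bigr)\|\xi\|^2 .
\]
From now on $X$ is a random configuration with density $\xi^2/\|\xi\|^2$. The
function $\phi_X(x)=\log(|x|^{1/2}\Phi(x,X))$ is $C^1$ on
$G_X\setminus\{0\}$. Keeping only the $x$-derivatives in \eqref{picone}, we
obtain
\begin{equation}\label{log}
{\bf E}\int_{G_X\cap A(r/2,2Tr)}\frac{|\nabla\phi_X|^2}{|x|}\,dx
\leq4\pi(\tfrac14+\beta)\tau+C .
\end{equation}

\medskip
\noindent{\it Step 4. Integration along paths.}
Let $\nu$ be uniform on the unit sphere and $x$ uniform in $D=A(3r/4,3r)$,
with $X,\nu,x$ independent. By \eqref{alpha} we can fix $\sigma>0$ and $p>0$
such that
\[
2-2\sigma>\alpha,\qquad(\tfrac14+\beta)\sigma^{-2}=1-5p .
\]
We consider four events which depend only on $(X,\nu)$.

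(i) Let
\[
I=\int_{r/2}^{2Tr}1_{G_X}(t\nu)\,|\nabla\phi_X(t\nu)|^2\,t\,dt .
\]
By \eqref{log}, ${\bf E}I\leq(\frac14+\beta)\tau+C$. For large $T$, the event
$I\leq\sigma^2\tau$ therefore has probability at least $4p$.

(ii) The segment $\{t\nu\colon r/2\leq t\leq2Tr\}$ lies in $G_X$ with
probability at least $1-p$, if $M$ is large. This needs proof only in case
(H). For given $X$, the probability that it fails is at most
\[
C\sum_{|x_j|\geq r/4}\frac{b^2}{|x_j|^2}\leq\frac{Cb}rY\leq\frac CM .
\]

(iii) Let $\mu(X)$ and $\mu_2(X)$ be the means of $\Phi(\cdot,X)$ and
$\Phi(\cdot,X)^2$ over $D$. By \eqref{xi0},
\begin{equation}\label{mean}
\xi(X)^2\leq CNr^3\mu(X)^2 .
\end{equation}
Hence ${\bf E}(\mu_2/\mu^2)\leq C\rho(D)/\|\xi\|^2\leq C$. By the
Paley--Zygmund inequality, the set
\[
D_X=\{x\in D\colon\Phi(x,X)\geq\mu(X)/2\}
\]
has measure at least $|D|\mu^2/(4\mu_2)$. So there is a constant $p_1>0$ such
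that $|D_X|\geq p_1|D|$ with probability at least $1-p$.

(iv) Let $\Gamma$ be the shorter great circle arc from $x$ to $|x|\nu$. Its
law is rotation invariant, so for every function $\psi\geq0$
\begin{equation}\label{arc}
{\bf E}_{x,\nu}\int_\Gamma\psi\,ds\leq Cr^{-2}\int_D\psi .
\end{equation}
With \eqref{log} and the Schwarz inequality this gives
${\bf E}\int_\Gamma1_{G_X}|\nabla\phi_X|\,ds\leq C\sqrt\tau$.

In case (H) the arc may leave $G_X$. Then either it is shorter than $2b$,
which has probability at most $Cb^2/r^2$, or a piece of it of length $b$ lies
within distance $3b$ of a point of $X$. The points of $D$ within that distance
form a set of volume at most $Cb^2r$. By \eqref{arc}, the arc leaves $G_X$
with probability at most $Cb/r\leq C/M$.

Call $\Gamma$ good if $\Gamma\subset G_X$ and
$\int_\Gamma|\nabla\phi_X|\,ds\leq C_1\sqrt\tau$. For a suitable constant
$C_1$ and large $M$, it fails to be good with probability at most $pp_1/2$.
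Hence, with probability at least $1-p$ in $(X,\nu)$, the points $x$ whose arc
is not good have measure at most $p_1|D|/2$.

The four events occur together with probability at least $p$. When they do,
some $x\in D_X$ has a good arc, and the oscillation of $\phi_X$ on the segment
is at most $(I\log4T)^{1/2}\leq\sigma(\tau+1)$. Following the arc and then the
segment, we find
\[
t^{1/2}\Phi(t\nu,X)\geq c\,r^{1/2}\mu(X)\,e^{-\sigma\tau-C_1\sqrt\tau},
\qquad Tr\leq t\leq2Tr .
\]
We square this, use \eqref{mean}, and integrate over $t$ and over these pairs
$(X,\nu)$. By \eqref{norm},
\[
m(Tr)\geq c\,T^{2-2\sigma}e^{-2C_1\sqrt{\log T}}\,m .
\]
Since $2-2\sigma>\alpha$, this contradicts \eqref{slow} when $T$ is large.
\end{proof}

\section{Proof of Theorems \ref{weak} and \ref{deep}}

Both theorems follow from a criterion whose constants do not depend on the
values of $V$ in the unit ball.

\begin{proposition}\label{crit}
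Let $V$ be bounded and satisfy \eqref{AV}, and let $\alpha$ satisfy
\eqref{alpha}. Suppose that some $u_0\in C_0^\infty(\R^3)$, supported in
$A(32,\Lambda)$, satisfies
\begin{equation}\label{u0}
|u_0|+|\nabla u_0|\leq\Lambda,\qquad\int(|\nabla u_0|^2+Vu_0^2)\leq-1 .
\end{equation}
There are $g_0,c>0$, depending only on $\Lambda,\beta,\eta,\alpha$, such that
for $w\in W(\eta)$ with $b\leq1$ and $g\leq g_0$
\[
S_N\geq c(1+gN)^{-2/\alpha},\qquad N\geq1 .
\]
\end{proposition}

\begin{proof}
We have $S_1\geq\|u_0\|^{-2}\geq c$. We assume $S_N>0$ and estimate
$\kappa^2=S_{N+1}$. Only the positivity of $S_N$ is used, so the constants do
not deteriorate in the induction.

Lemma \ref{add} with $v=u_0$ and $\xi=\Phi$, and \eqref{kpos}, give
\[
-\kappa^2\|u_0\|^2\leq-1+Cg\,\rho(A(16,\Lambda+2)).
\]
If $\kappa^2\|u_0\|^2\geq1/2$, there is nothing more to prove. Otherwise
$\rho(A(16,\Lambda+2))\geq c/g$. Choose $r$ among the numbers $2^i$, $i\geq4$,
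so that $r^{-\alpha}m(r)$ is maximal. The maximum exists because $m(r)\leq N$.
Then
\begin{equation}\label{max}
N\geq m(r)\geq c\,r^\alpha/g .
\end{equation}

Let $j\geq-3$. If $2^jr\geq16$, then $m(2^jr)\leq2^{\alpha j}m(r)$ by the
choice of $r$. Otherwise $2\leq2^jr\leq8$, and Lemma \ref{dens} and
\eqref{max} give $m(2^jr)\leq C/g\leq Cm(r)$. So the second condition of
\eqref{slow} holds with a constant $K$. Let $M$ be the corresponding constant
of Proposition \ref{growth}. By \eqref{max}, the first condition holds as well
if $g_0$ is small. We conclude that
\[
\kappa^2>M^{-1}r^{-2}\geq c(gN)^{-2/\alpha}. \qedhere
\]
\end{proof}

The change of variables $x\to Rx$ replaces $V$ and $w$ by $R^2V(Rx)$ and
$R^2w(Rx)$, and multiplies all energies by $R^2$. It preserves $W(\eta)$ and
replaces $b$ and $g$ by $b/R$ and $g/R$.

\paragraph{Proof of Theorem \ref{weak}.}
By scaling we may assume $b_0=1$. By condition (2) there is
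$u_0\in C_0^\infty(\R^3)$ with $\int(|\nabla u_0|^2+Vu_0^2)\leq-1$. Condition
(1) is invariant under translations, so we may assume that $u_0$ is supported
in $|x|\geq32$. Choose $\beta\in(0,3/4)$ greater than $\limsup|x|^2V$. Then
\eqref{AV} and \eqref{u0} hold for large $\Lambda$, and Proposition \ref{crit}
gives (a). In case (b) we may take $\beta$ arbitrarily small and $\alpha$
arbitrarily close to $1$. This gives the lower bound.

For the upper bound, note that Lemma \ref{dens} also applies, with a larger
$\Lambda$, to shells centered at a point at distance $6$ from the origin.
Hence $\rho(\{|x|\leq2\})\leq C/g$. Summing over shells, we get
\[
\rho(\{|x|\leq2r\})\leq C_2r/g,\qquad r\geq2 .
\]
Put $r=gN/(2C_2)$. If $r\geq2$, use \eqref{cacc} with $\zeta=0$ for
$|x|\leq r$ and $\zeta=1$ for $|x|\geq2r$. It gives $S_NN/2\leq Cr^{-2}N$. If
$r<2$, use $\zeta=1$, which gives $S_N\leq\|V\|_\infty$. In both cases
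$S_N\leq C(1+gN)^{-2}$. \qed

\paragraph{Proof of Theorem \ref{deep}.}
Fix a nonzero $u_0\in C_0^\infty(\R^3)$ supported in $A(32,64)$, and fix
$\lambda_1>0$ such that
\[
\int\bigl(|\nabla u_0|^2-\lambda_1c_1|x|^{-s}u_0^2\bigr)\leq-1 .
\]
Let $R=(\lambda/\lambda_1)^{1/(s-2)}$. For large $\lambda$,
\[
-\lambda_1c_2|x|^{-s}\leq R^2\lambda V(Rx)\leq-\lambda_1c_1|x|^{-s},
\qquad|x|\geq1 .
\]
So the rescaled well satisfies \eqref{AV} and \eqref{u0} with $\beta=0$ and
with $\Lambda$ independent of $\lambda$. The rescaled range $b/R$ and strength
$g/R$ tend to zero as $\lambda\to\infty$. Proposition \ref{crit} with
$\alpha=1/2$ completes the proof. \qed

\section{Proof of Theorem \ref{one}}

We use a partition of unity in configuration space, as in \cite{Ru,Si}. Let
$\varphi$ be the normalized ground state of $-\Delta+V$, and let $\gamma>0$ be
the distance from $E_1$ to the rest of the spectrum. Choose $R$ so large that
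$V$ is supported in $|x|<R$ and
\[
25R^{-2}\leq\min(|E_1|,\gamma/2),\qquad\int_{|x|\geq R}\varphi^2\leq\frac1{800}.
\]
Decomposing a function into a multiple of $\varphi$ and its orthogonal part,
we obtain
\begin{equation}\label{pert}
-\Delta+V-\ep1_{\{|x|\geq R\}}\geq E_1-\frac\ep{400},
\qquad0\leq\ep\leq\gamma/2 .
\end{equation}
We put $b_1=14R$ and prove that $E_N\geq E_1$ for $N\geq2$.

Let $t\leq s$ be the two smallest of the numbers $|x_j|+R$. They are Lipschitz
functions of the configuration with constant $1$. Let $\vartheta$ equal $0$ on
$[0,1/4]$ and $\pi/2$ on $[1/2,1]$, and be linear in between. Put
$J_1=\cos\vartheta(t/s)$ and $J_2=\sin\vartheta(t/s)$. The localization error
$\mathcal L=|\nabla J_1|^2+|\nabla J_2|^2$ vanishes unless
$1/4\leq t/s\leq1/2$. There $s\geq2R$ and
\[
\mathcal L\leq100s^{-2}\leq25R^{-2}\leq|E_1|\leq\|V\|_\infty .
\]
By \eqref{ims}, it suffices to show that
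\begin{equation}\label{pieces}
q_N(J_a\psi)-\int\mathcal L\,(J_a\psi)^2\geq E_1\|J_a\psi\|^2,
\qquad\psi\in\Q_N,\quad a=1,2 .
\end{equation}

On the support of $J_2$ the total potential energy is nonnegative. This is
clear if no particle lies in $|x|<R$. Otherwise $t\leq2R$ and $s\leq8R$, so
the ball $|x|\leq7R$ contains $n\geq2$ particles. Their mutual repulsion is at
least $n(n-1)\|V\|_\infty$, while the well contributes at least
$-n\|V\|_\infty$. Since $\mathcal L\leq|E_1|$, we have \eqref{pieces} for
$a=2$.

The support of $J_1$ splits into $N$ disjoint closed sets, according to which
particle is nearest to the origin, and we may treat them separately. Consider
the set where this particle is $x_1$. There $s\geq2R$ depends only on
$x_2,\dots,x_N$, and $V(x_j)=0$ for $j\geq2$. If $s\leq8R$, the repulsion
between the two innermost particles exceeds $\mathcal L$. If $s>8R$ and
$\mathcal L\neq0$, then $t\geq2R$, that is, $|x_1|\geq R$. Hence
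\[
\mathcal L\leq\sum_{i<j}w(x_i-x_j)+100s^{-2}1_{\{|x_1|\geq R\}} .
\]
Apply \eqref{pert} in the variable $x_1$ with $\ep=100s^{-2}$. The loss is
$1/(4s^2)$. By Hardy's inequality, the kinetic energy of the other particles
is at least $\sum_{j\geq2}1/(4|x_j|^2)\geq1/(4s^2)$. This proves
\eqref{pieces} for $a=1$. Thus $E_N\geq E_1$, and the reverse inequality
always holds. \qed

\end{document}
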